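\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HO}{\ensuremath{\mathsf{HO}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\End}{\mathtt{end}}
\newcommand{\out}[2]{#1!\langle #2\rangle}
\newcommand{\inp}[2]{#1?(#2)}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\dual}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\slice}{\mathsf{sl}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\send}{\mathsf{send}}
\newcommand{\recv}{\mathsf{recv}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Red}{\Longrightarrow}
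\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathrel{\mathcal{R}}}

\title{Fully Abstract Minimal Session Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal session types are session types without sequencing. Processes of the
higher-order session calculus \HO{} are known to decompose into minimally typed
processes, to which they are related by a purpose-built bisimilarity. These
results restrict recursive types, and they do not say whether equivalent
processes have equivalent decompositions.

We give a decomposition of the whole of \HO, with labeled choice and arbitrary
recursive types, that is \emph{fully abstract} for barbed congruence. It is
compositional and adds no reduction steps. We then ask whether choice and
recursion can be removed from minimal types as well. On private channels they
can, up to barbed congruence. At the interface they cannot: no homomorphic
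encoding that dispenses with either feature preserves barbed congruence.
\end{abstract}

\section{Introduction}

A session type fixes the messages that travel along a channel and their order.
For instance,
\[
S=\mu t.\,\&\{\mathsf{more}:\ \inp{}{U};t,\ \ \mathsf{stop}:\ \out{}{U'};\End\}
\]
describes a server that collects values until it is told to stop, and then
returns a result. Arslanagi\'c, P\'erez, and Voogd~\cite{APV} asked how much of
this structure is needed. Working in the higher-order calculus \HO~\cite{KPY},
they decomposed well-typed processes into processes typable with \emph{minimal
session types}, which have no sequencing. Their theorem concerns typability, and
it covers a restricted family of recursive types, to which $S$ does not belong.
Arslanagi\'c, P\'erez, and Frumin~\cite{APF} later proved dynamic correctness
for \HO{} without labeled choice: a process and its decomposition are related by
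\emph{MST bisimilarity}, which matches an action on a session with an action on
one of its slices. An analogous result holds for the session
$\pi$-calculus~\cite{APP}.

For sequencing to be truly dispensable, one more property is needed. A session
type constrains the environment of a process, and equivalences between processes
may depend on that constraint. After decomposition, the environment is only
minimally typed. It can use the slices of a session out of order, or connect a
slice of one session to a slice of another. The question is therefore one of
\emph{full abstraction}: can sequencing be removed without giving observers any
additional power?

We show that it can, and we identify what must remain in the target. Our
contributions are these.
\begin{enumerate}
\item We decompose every well-typed \HO{} process into a minimally typed one,
with no restriction on recursion or choice. Reductions correspond one to one
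(Theorem~\ref{t:static}), and the decomposition preserves and reflects barbed
congruence (Theorem~\ref{t:fa}).
\item We show that the \emph{core} minimal types, which have neither choice nor
recursion, already suffice for typability. They also suffice for full
abstraction when choice and recursion occur only on private channels
(Corollary~\ref{c:core}).
\item We refute the natural common strengthening of these results, namely a
fully abstract homomorphic encoding of all of \HO{} into core types. Choice and
recursion are each indispensable, even if the target is allowed sequencing
(Theorem~\ref{t:sep}).
\end{enumerate}

\S\,\ref{s:lang} recalls \HO. \S\,\ref{s:dec} presents the decomposition,
\S\,\ref{s:core} treats core types, and \S\,\ref{s:lim} gives the separation
results. \S\,\ref{s:rw} discusses related work and \S\,\ref{s:con} concludes.
The longer proofs are given in full in the appendices.

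\section{The Source Language}\label{s:lang}

\subsection{Syntax and Semantics}

We use \HO{} with monadic communication and polyadic abstractions. A name $n$ is
a shared name $a$ or a session endpoint $s,\dual s$; we put $\dual{\dual s}=s$
and $\dual a=a$. Identifiers $u,v,w$ are names or variables.
\begin{align*}
V&::=x\mid\lambda\wt x.P\\
P&::=\out uV.P\mid\inp ux.P\mid u\triangleleft l.P\mid
u\triangleright\{l_i:P_i\}_{i\in I}\mid V\,\wt u\mid (P\,|\,P)\mid(\nu n)P\mid\nil
\end{align*}
Restriction of a session binds both endpoints. We omit trailing $\nil$'s.
Reduction is generated by
\begin{gather*}
(\lambda\wt x.P)\,\wt n\red P\{\wt n/\wt x\}\qquad
\out nV.P\mid\inp{\dual n}x.Q\red P\mid Q\{V/x\}\\
s\triangleleft l_j.P\mid\dual s\triangleright\{l_i:Q_i\}_{i\in I}\red P\mid Q_j
\quad(j\in I)
\end{gather*}
and is closed under parallel composition, restriction, and the usual structural
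congruence $\equiv$. We write $\Red$ for its reflexive and transitive closure,
and call $P'$ a \emph{reduct} of $P$ if $P\Red P'$. A subterm is at \emph{top
level} if it lies under no prefix or abstraction.

\subsection{Session Types for \HO}

Value types, channel types, and session types are given by
\begin{gather*}
U::=\wt C\to\diamond\mid\wt C\multimap\diamond\qquad\qquad C::=S\mid\ch U\\
S::=\End\mid\out{}U;S\mid\inp{}U;S\mid\oplus\{l_i:S_i\}_{i\in I}\mid
\&\{l_i:S_i\}_{i\in I}\mid\mu t.S\mid t
\end{gather*}
with $I$ finite and nonempty. We write $\leadsto$ for either arrow. Recursion is
guarded, and we identify a closed type with the regular tree to which it
unfolds. The dual $\dual S$ swaps $!$ with $?$ and $\oplus$ with $\&$ along
continuations, leaving payloads unchanged.

We use the type system of~\cite{KPY,APV}, merging its two linear environments.
Thus $\Gamma$ types shared identifiers, and $\Delta$ types session identifiers
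and linear variables. The rules are as follows.
\begin{itemize}
\item $\nil$ is typed with empty $\Delta$. Any process typing may be extended
with $u:\End$. Parallel composition splits $\Delta$. Restriction introduces
$a:\ch U$, or $s:S$ and $\dual s:\dual S$.
\item A variable has its declared type. If $P$ is typed under $\Delta$ and
$\wt x:\wt C$, then $\lambda\wt x.P:\wt C\multimap\diamond$ under $\Delta$, and
also $\lambda\wt x.P:\wt C\to\diamond$ if $\Delta$ is empty. A shared value may
be used at the linear type. In $V\,\wt u$, the types of $\wt u$ are the argument
types of $V$, and $\Delta$ is split between $V$ and the session identifiers in
$\wt u$.
\item A prefix on $u:S$ performs the first action of $S$, and what follows it is
typed with $u$ at the corresponding continuation. An output splits this
environment between the value and the continuation process. All branches of a
branching receive the same remaining environment.
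\item Inputs and outputs on $u:\ch U$ are typed likewise, except that the type of
$u$ does not change and the value sent has no free linear \emph{variable}.
\end{itemize}
We regard terms as annotated with their typing. An \emph{interface}
$\Gamma;\Delta$ assigns types only to names and does not contain both ends of any
session. Type soundness~\cite{KPY} implies that if $P$ is typed under an
interface and $P\red P'$, then $P'$ is typed under the same interface. By
linearity, each endpoint is the subject of at most one top-level prefix.

A \emph{signal} is a name of type $\ch{\End\to\diamond}$. We abbreviate
$\out a{\lambda x.\nil}.P$ to $a!.P$, and $\inp ax.P$ to $a?.P$ when $x$ is
unused. Linear resources can be discarded by processes that never act:
\[
\drop(\wt u)=(\nu a)\,\inp ay.\,y\,\wt u\qquad\qquad
\drop(x)=(\nu a)\,\inp ay.(\nu s)(\out sx\mid y\,\dual s).
\]
The second form is for a linear variable $x$. Dropping the empty tuple yields
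$\nil$.

\subsection{Behavioral Equivalence}

A process has the \emph{barb} $a$ if it has a top-level output on the free shared
name $a$. It has the \emph{weak barb} $a$, written $P\Downarrow a$, if some
reduct has the barb $a$. Suppose that $P$ and $R$ have interfaces that agree on
shared names, have no endpoint in common, and give dual types to dual endpoints.
Then $P\parallel R$ is $P\mid R$ with every session restricted whose two ends are
present. A \emph{static context} has the form $(\nu\wt a)(\,\cdot\parallel R)$,
where the \emph{observer} $R$ may use new names.

\begin{definition}[Barbed Congruence]\label{d:bc}
$\approx$ is the largest symmetric relation between processes with a common
interface that is closed under static contexts and such that, if $P\approx Q$,
then every barb of $P$ is a weak barb of $Q$, and $P\red P'$ implies
$Q\Red Q'$ with $P'\approx Q'$. For a fragment $\F$ of \HO, the relation
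$\approx_\F$ is defined in the same way, with processes and observers from $\F$.
\end{definition}

Closing under guarded contexts would give the same relation. Indeed, if
$P\approx Q$ and all holes of $K$ are guarded, then $K[P]$ and $K[Q]$ match each
other's reductions one for one, and each copy of $Q$ exposed by a reduction can
be replaced with $P$ by closure under static contexts.

We shall often disregard inert material. The \emph{skeleton} $|P|$ is the untyped
term obtained by erasing all parameters and arguments of type $\End$. Let
$\doteq$ be the congruence generated by $\equiv$ and the law
$(\nu a)\,\inp ax.P\doteq\nil$.

\begin{lemma}[Skeletons]\label{l:skel}
If $|P|\doteq X$, then $P$ and $X$ have the same barbs and match each other's
reductions one for one, with results related in the same way. Hence processes
with a common interface and $\doteq$-equal skeletons are barbed congruent.
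\end{lemma}
\begin{proof}
An identifier of type $\End$ is never the subject of a prefix, and the new law
removes only processes that can never act. Both operations commute with
substitution and with static contexts.
\end{proof}

\section{Decomposing Session-Typed Processes}\label{s:dec}

\subsection{Key Ideas}

As in~\cite{APV}, we replace an endpoint with a tuple of \emph{slices}, each
responsible for one action. We depart from that work in three ways.

First, we read a session type as a finite automaton and allocate one slice to
each \emph{state}. A state on a cycle gets a slice that can be used repeatedly.
This treats choice and nested recursion uniformly.

Second, each source prefix becomes exactly one target prefix. There are no trios
or propagators, so an observer has no auxiliary synchronization to watch or to
delay.

Third, we make the translation of types injective, by padding argument lists with
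names of type $\End$. An observer then cannot identify two shared names whose
source types differ.

\subsection{The Decomposition}

\begin{definition}[Minimal and Core Types]
A type is \emph{minimal} if, for every session type $T$ occurring in it, the
immediate continuations of $T$ are either all $\End$ or all $T$ itself. It is a
\emph{core} type if it is also a finite tree and contains no $\oplus$ or $\&$. A
process is minimal (core) if all types in its typing are. We write
$\approx_{\min}$ for barbed congruence in the minimal fragment.
\end{definition}

Core types are the minimal types of~\cite{APV} before its extensions. Our minimal
types combine its two extensions, as in $\mu t.\out{}U;t$, $\&\{l_i:\End\}$, and
$\mu t.\&\{l_i:t\}$.

Let $\St(S)$ be the set of \emph{states} of $S$: the types other than $\End$ that
are reachable from $S$ by following zero or more continuations. This set is
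finite, and we list it in a fixed total order on types. A state $T$ is
\emph{recurrent} if it is a state of one of its immediate continuations. Fix an
injection $\#$ from lists of channel types to positive integers.

\begin{definition}[Decomposing Types]
The \emph{slice type} $\slice(T)$ has the same first action as $T$, with a
payload $U$ replaced by $\sem U$. Its continuations are all $\slice(T)$ if $T$ is
recurrent, and all $\End$ otherwise. Further,
\begin{gather*}
\sem S=(\slice(T))_{T\in\St(S)}\qquad \sem{\ch U}=\ch{\sem U}\qquad
\sem{\wt C\leadsto\diamond}=\sem{\wt C}\leadsto\diamond\\
\sem{C_1,\dots,C_n}=\sem{C_1},\dots,\sem{C_n},
\underbrace{\End,\dots,\End}_{\#(C_1,\dots,C_n)}\qquad\text{for argument lists.}
\end{gather*}
\end{definition}

These guarded equations define regular trees in which every cycle passes through
a session type, so they define minimal \HO{} types. We have
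$\slice(\dual T)=\dual{\slice(T)}$. No slice type is $\End$, so the number of
$\End$'s in $\sem{\wt C}$ determines $\wt C$.

For a session identifier $u:S$, take new identifiers $u_T$, with
$\dual{s_T}=(\dual s)_{\dual T}$, and let $\sem u=(u_T)_{T\in\St(S)}$, of type
$\sem S$. Other identifiers are unchanged. Environments are translated pointwise.

\begin{definition}[Decomposing Processes]
The map $\sem\cdot$ is homomorphic on $\nil$, variables, parallel composition,
and restrictions and prefixes of shared identifiers. In the remaining clauses,
$T$ is the type of the subject $u$, the $T_i$ are its continuations, and $\wt d$
is a tuple of fresh identifiers of type $\End$ that fills the padding.
\begin{align*}
\sem{\out uV.P}&=\out{u_T}{\sem V}.\sem P&
\sem{\inp ux.P}&=\inp{u_T}x.\sem P\\
\sem{u\triangleleft l_j.P}&=u_T\triangleleft l_j.(\sem P\mid D_j)&
\sem{u\triangleright\{l_i:P_i\}}&=u_T\triangleright\{l_i:\sem{P_i}\mid D_i\}\\
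\sem{\lambda\wt x.P}&=\lambda(\sem{\wt x},\wt d).\sem P&
\sem{V\,\wt u}&=(\nu\wt d)\,\sem V\,(\sem{\wt u},\wt d)\\
\sem{(\nu s)P}&=(\nu\sem s)\sem P&
D_i&=\drop\big((u_{T'})_{T'\in\St(T)\setminus\St(T_i)}\big)
\end{align*}
\end{definition}

\begin{example}
The type $S$ of the introduction has three states: $S$, $T_1=\inp{}U;S$, and
$T_2=\out{}{U'};\End$. The first two are recurrent. The slice types are
\[
\mu t.\&\{\mathsf{more}:t,\ \mathsf{stop}:t\},\qquad
\mu t.\inp{}{\sem U};t,\qquad \out{}{\sem{U'}};\End .
\]
The process $s\triangleright\{\mathsf{more}:\inp sx.P,\ \mathsf{stop}:\out sV\}$
becomes
\[
s_S\triangleright\big\{\mathsf{more}:\inp{s_{T_1}}x.\sem P,\ \
\mathsf{stop}:\out{s_{T_2}}{\sem V}\mid\drop(s_S,s_{T_1})\big\}.
\tag*{$\lhd$}
\]
\end{example}

\subsection{Main Results}

\begin{theorem}[Typability and Operational Correspondence]\label{t:static}
If $P$ is typed under $\Gamma;\Delta$, then $\sem P$ is a minimal process typed
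under $\sem\Gamma;\sem\Delta$. If $\Gamma;\Delta$ is an interface, then:
\begin{enumerate}
\item $P$ and $\sem P$ have the same barbs;
\item if $P\red P'$, then $\sem P\red M$ for some $M$ with $|M|\doteq|\sem{P'}|$;
\item if $\sem P\red M$, then $P\red P'$ for some $P'$ with $|M|\doteq|\sem{P'}|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Typability is proved by induction on the typing, together with the statement that
$V:U$ implies $\sem V:\sem U$. Consider an input or output at state $T$ with
continuation $T'$, so that $\St(T)=\{T\}\cup\St(T')$. If $T$ is recurrent, then
$T\in\St(T')$ and $u_T$ keeps its type, as $\sem{T'}$ requires. Otherwise
$T\notin\St(T')$, and $u_T$ continues at type $\End$ and is weakened away. For a
choice the same reasoning applies to $u_T$, and $D_i$ consumes the slices that
$\sem{T_i}$ does not need. Restriction uses $\slice(\dual T)=\dual{\slice(T)}$.
The remaining cases are immediate.

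The translation commutes with substitution, and the top-level prefixes and
applications of $\sem P$, apart from those in a $\drop$, are the images of those
of $P$. The ends of a restricted session are in dual states. Thus two session
prefixes can communicate exactly when their images can. This gives (1)--(3).
\end{proof}

\begin{theorem}[Full Abstraction]\label{t:fa}
For processes $P$ and $Q$ with a common interface, the following are equivalent:
\[
\text{(a) } P\approx Q;\qquad \text{(b) } \sem P\approx\sem Q;\qquad
\text{(c) } \sem P\approx_{\min}\sem Q .
\]
\end{theorem}
\begin{proof}
Clearly (b) implies (c). The relation on $P,Q$ defined by (c) is closed under
static contexts, since $\sem{(\nu\wt a)(P\parallel R)}=(\nu\wt a)(\sem
P\parallel\sem R)$ and $\sem R$ is minimal. It respects barbs and reductions by
Theorem~\ref{t:static} and Lemma~\ref{l:skel}. Hence (c) implies (a).

The main implication, from (a) to (b), is proved in Appendix~\ref{a:fa}. We
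translate an arbitrary target observer back into \HO, except for the wiring that
it sets up between slices. No forwarder is used to imitate this wiring, since a
forwarder would release a sender too early. Instead we prove that $\approx$ is
stable under direct communication between unrelated endpoints
(Lemma~\ref{l:fusion}).
\end{proof}

\section{From Minimal Types to Core Types}\label{s:core}

We now remove choice and recursion from a minimal process $P$. Call a channel
type in the typing of $P$ \emph{marked} if it is not a core type. Let $C^\circ$
be $\ch{\End\multimap\diamond}$ if $C$ is marked, and $C$ otherwise. For
$U=\wt C\leadsto\diamond$, let $U^\circ=\wt C^\circ\leadsto\diamond$. All these
are core types.

A marked channel becomes a single shared name, which serves for both ends in the
case of a session. It carries only thunks. Running a thunk delivers the real
payload through a private \emph{register}
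$r_U:\ch{(\inp{}{U^\circ};\End)\multimap\diamond}$, and a signal $\ell$ acts as a
lock on the registers:
\begin{align*}
\send(u,V,A)&=(\nu c)\big(\out cV\mid
   \out u{\lambda d.\,\inp{r_U}y.\,y\,\dual c}.A\big)\\
\recv(u,x,A)&=\inp ut.\,\ell?.\,(\nu c'd)\big(t\,d\mid
   \out{r_U}{\lambda z.\,\inp z{x'}.\out{c'}{x'}}.\,\ell!\mid
   \inp{\dual{c'}}x.A\big).
\end{align*}
Here $U$ is the payload type, $c$ and $c'$ have type $\out{}{U^\circ};\End$, and
$d:\End$.

The translation $A\mapsto A^\dagger$ replaces outputs and inputs on marked
channels with $\send$ and $\recv$. A selection of $l_j$ among $n$ labels is
treated as an output of $\lambda(k_1,\dots,k_n).\,k_j!$, where the $k_i$ are
signals. A branching $u\triangleright\{l_i:A_i\}$ becomes $\recv(u,z,B)$, with
\begin{multline*}
B=(\nu\wt k\,\wt c\,p)\Big(z\,\wt k\ \Big|\ \prod_j\out{c_j}{x_j}\ \Big|\
\inp py.\,y\,(\wt w,\dual{\wt c})\ \Big|\\
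\prod_i k_i?.\,\out p{\lambda(\wt w',\wt z).\,
\inp{z_1}{x_1}.\cdots.\inp{z_m}{x_m}.A_i^\dagger\{\wt w'/\wt w\}}\Big).
\end{multline*}
Here $x_1,\dots,x_m$ are the free linear variables of the branching, and $\wt w$
lists its free unmarked session identifiers. These resources wait on the shared
name $p$ until the chosen branch claims them. (An empty argument list is padded
with a name of type $\End$.)

A marked session keeps its type until it reaches $\End$, because $P$ is minimal.
Occurrences at type $\End$ are replaced with fresh names of that type. The
translation is otherwise homomorphic. Finally, let
$P^\circ=(\nu\wt r\,\ell)(P^\dagger\mid\ell!)$.

\begin{theorem}[Core Types]\label{t:core}
If $P$ is minimal, then $P^\circ$ is a core process, in which a free name of type
$C$ has type $C^\circ$. If the interface of $P$ contains only core types, then
$P\approx P^\circ$.
\end{theorem}
\begin{proof}
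Typability is by induction on the typing of $P$, and the equivalence is by a
bisimulation. See Appendix~\ref{a:core}.
\end{proof}

If an interface has neither choice nor recursion, then its decomposition is core.
Together with Theorems~\ref{t:static} and~\ref{t:fa}, this yields the following.

\begin{corollary}\label{c:core}
For every process $P$ typed under an interface, $\sem P^\circ$ is typable with
core types. If the common interface of $P$ and $Q$ has neither choice nor
recursion, then $P\approx Q$ if and only if $\sem P^\circ\approx\sem Q^\circ$,
whatever types $P$ and $Q$ use internally.
\end{corollary}

\section{Limits of the Decomposition}\label{s:lim}

The restriction on interfaces in Corollary~\ref{c:core} cannot be lifted by
choosing a cleverer representation of sessions. We make this precise.

\begin{definition}[Encoding]\label{d:enc}
An \emph{encoding} $[\cdot]$ assigns a list $[S]$ of channel types to each
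session type, with $[\End]$ empty. It replaces each session identifier $u:S$ with
a tuple $[u]:[S]$ of distinct fresh channels, where $[\dual s]$ consists of the
duals of $[s]$. It acts componentwise on other types. It maps typed terms to
terms typed under the translated environments, and $[P]$ mentions only names that
encode free names of $P$. Up to arguments of type $\End$, it commutes with every
construct other than prefixes on session identifiers.
\end{definition}

Session prefixes may thus be translated by arbitrary protocols, over linear or
shared names, and the protocols may diverge. The map $\sem\cdot$ is an encoding.

\begin{theorem}[Separation]\label{t:sep}
Let $\F$ be either the fragment of \HO{} without choice types or the fragment
without recursive types. There is no encoding of \HO{} into $\F$ such that
$P\approx Q$ implies $[P]\approx_\F[Q]$.
\end{theorem}
\begin{proof}
For choice, source equivalences force an encoded branching to commit to a label
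at its first interaction. Without choice, an observer can obtain both commitments
at once. For recursion, we count the channels of maximal type height that two
parties can come to share. See Appendices~\ref{a:choice} and~\ref{a:rec}.
\end{proof}

\section{Related Work}\label{s:rw}

Minimal session types, the idea of slicing, and the use of repeatable slices for
recursion are due to Arslanagi\'c, P\'erez, and Voogd~\cite{APV}. The closest
results to ours are the correctness theorems of~\cite{APF,APP}. They compare a
process with its own decomposition, whereas Theorem~\ref{t:fa} compares two
decompositions under all observers. To our knowledge, neither full abstraction
nor a separation result has been established for minimal session types. Those
works also put processes in the form of Parrow's trios~\cite{Parrow}, which we do
not attempt.

Dardha, Giachino, and Sangiorgi~\cite{DGS} encode sessions into linear and
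variant types by passing continuations, and Dardha~\cite{Dardha} extends this to
recursion. Demangeon and Honda~\cite{DH} prove full abstraction, for testing
equivalence, of an embedding of sessions into a linear $\pi$-calculus with
directed choice. Kouzapas, P\'erez, and Yoshida~\cite{KPY} give fully abstract
encodings between \HO{} and other session calculi, all of which have sequencing.
Nestmann and Pierce~\cite{NP} encode input-guarded choice up to weak bisimilarity
in the \emph{asynchronous} $\pi$-calculus. Theorem~\ref{t:sep} shows that labeled
choice in synchronous \HO{} behaves differently.

Several of our tools are adapted from elsewhere. The inertness of session
reductions appears in~\cite{KPY}. Lemma~\ref{l:future} is a form of Sangiorgi's
factorization through triggers~\cite{San}. Lemmas~\ref{l:force}
and~\ref{l:open}(2) follow the definability and extrusion arguments used, for
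instance, by Jeffrey and Rathke~\cite{JR}. Back-translation of observers is a
standard route to full abstraction (see, e.g.,~\cite{DPP}). The registers of
\S\,\ref{s:core} adapt the folklore implementation of a universal type by
references in ML, and Appendix~\ref{a:choice} is a valency argument in the style
of~\cite{FLP}.

\section{Concluding Remarks}\label{s:con}

Sequencing can be removed from the session types of \HO{} without changing which
processes are equivalent. Choice and recursion can be removed from private
channels, but a homomorphic encoding must retain both at the interface.

Theorem~\ref{t:sep} concerns barbed congruence and the encodings of
Definition~\ref{d:enc}. It leaves open what can be achieved for testing
equivalences, or by translations that wrap a process in a global runtime. Its
proof for recursion uses recursion through payloads, so it also leaves open
whether tail recursion alone can be removed.

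\appendix

\section{Appendix to \S\,\ref{s:dec}}

\subsection{Auxiliary Results}

A reduction is \emph{determinate} if it is an application or a communication on a
session.

\begin{lemma}\label{l:det}
(1) If $P\red P'$ is determinate, then $P\approx P'$.
(2) If $P\Red P'\approx Q\Red Q'\approx P$, then $P\approx Q$.
\end{lemma}
\begin{proof}
(1) By linearity, no other reduction competes for the redex. In any static
context, the step therefore commutes with every other reduction and removes no
barb. So the pairs $(P,P')$, their converses, and the identity satisfy
Definition~\ref{d:bc}.
(2) In any static context, each of $P$ and $Q$ reduces to a process equivalent to
the other, and so matches its reductions and barbs.
\end{proof}

\begin{lemma}[Forcing]\label{l:force}
Let $P\approx Q$, and let $O$ be a process that begins with a prefix. Suppose
$P\parallel O\red X$ by a communication with that prefix. Then $Q\Red Q'$ and
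$Q'\parallel O\red Y\Red Y'\approx X$, where the step to $Y$ is a communication
with that prefix, with the same label in the case of a choice. The same holds for
$\approx_\F$, with $\F$ as in Theorem~\ref{t:sep}.
\end{lemma}
\begin{proof}
Take a fresh signal $f$. Obtain $O'$ by putting $f?$ in parallel with the
continuation of $O$ (in the selected branch only, for a branching). Then
$P\parallel(f!\mid O')\Red X$, and $X$ has no weak barb $f$. So
$Q\parallel(f!\mid O')\Red Y'\approx X$, where $Y'$ has no barb $f$. This run
must fire the prefix of $O'$ and then consume $f!$. Delete the step on $f$.
\end{proof}

For a value type $U$, we define the \emph{future} $F_c:U$ as follows:
\[
F_c=\begin{cases}
\lambda\wt z.\,\inp{\dual c}y.\,y\,\wt z
  &\text{with }c:\out{}U;\End,\text{ if $U$ is linear,}\\
\lambda\wt z.\,\inp cy.(\out cy\mid y\,\wt z)
  &\text{with }c:\ch U,\text{ if $U$ is shared.}
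\end{cases}
\]

\begin{lemma}[Futures]\label{l:future}
For closed $V$ and fresh $c$,
$(\nu\wt n\,c)(\out cV\mid A\{F_c/x\})\approx(\nu\wt n)A\{V/x\}$.
\end{lemma}
\begin{proof}
Relate $(\nu\wt n)B$ to $(\nu\wt n\,c)(\out cV\mid B')$ whenever $B'$ is obtained
from $B$ by replacing some copies of $V$ with $F_c$, and some applications
$V\,\wt u$ with the body of $F_c$ instantiated with $\wt u$. Include the
identity. This relation is closed under static contexts. A replaced application
at top level turns back into $V\,\wt u$ in at most two steps, which are matched
by doing nothing. If $U$ is shared, these steps leave $\out cV$ in place. If $U$
is linear, they restore the only copy, and the two sides coincide. All other
steps, and all barbs, are the same on both sides.
\end{proof}

For an endpoint $h$, the \emph{pack} $h[\wt v]$ is $\inp hy.\,y\,\wt v$. The
observer $\out{\dual h}{\lambda\wt z.O}$ \emph{opens} it: after two determinate
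steps it runs $O\{\wt v/\wt z\}$.

A \emph{dummy} at a name of type other than $\End$ performs one action that the
type allows, and drops everything afterwards. If the action is an output, it
sends $\lambda\wt z.\drop(\wt z)$. A \emph{probe} is a dummy that also emits a
fresh signal $\mathit{ok}$ after its action.

\begin{lemma}[Opening]\label{l:open}
For $i=1,2$, let $X_i=(\nu\wt w_i)(A_i\mid h[\wt v_i])$, where $\wt v_i$ is a
tuple of endpoints and every session in $\wt w_i$ has an end in $\wt v_i$.
Suppose $X_1\approx X_2$.
\begin{enumerate}
\item If no component of $\wt v_1,\wt v_2$ has type $\End$, then $\wt w_1=\wt
w_2$ and $\wt v_1=\wt v_2$ after $\alpha$-conversion.
\item If $\wt w_1=\wt w_2$ and $\wt v_1=\wt v_2$, then $A_1\approx A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An observer that opens the pack can hold the list consisting of $\wt v_i$ and
the duals of the free endpoints of $X_i$ other than $h$. It suffices to show that
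the same pairs of positions in this list hold dual endpoints for $i=1$ and $i=2$.
This determines which components of $\wt v_i$ are free, which names they are, and
which bound components are dual.

Suppose that positions $j,k$ are dual for $i=1$. One of them lies in $\wt v_1$,
so their types are not $\End$. Consider three observers, which probe position
$j$, position $k$, or both, and drop all other positions. With $X_1$, only the
third has the weak barb $\mathit{ok}$. The same is thus true with $X_2$. In a
successful run of the third observer with $X_2$, consider the first probe to
fire. If its partner were not the other probe, the run would also succeed with a
single probe. So the probes communicate with each other, and $j,k$ are dual for
$i=2$. The converse is symmetric.

(2) For $A$ with interface $\Gamma;\Delta$, let $\widehat A$ be $A$ in parallel
with a pack, on a fresh endpoint, of the duals of all endpoints in $\Delta$, with
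those sessions restricted. (If $\Delta$ is empty, pack a fresh name of type
$\End$.) An observer can open $h$, repack the duals of the endpoints of $A_i$,
and drop the rest. By Lemmas~\ref{l:det}(1) and~\ref{l:skel},
$\widehat{A_1}\approx\widehat{A_2}$.

It remains to check that $\{(A,B):\widehat A\approx\widehat B\}$ satisfies
Definition~\ref{d:bc}. The barbs and reductions of $\widehat A$ are those of $A$.
Given $R$, consider the observer that opens the pack, runs $R$ on the endpoints
that $R$ needs, and repacks the others together with the duals of the remaining
endpoints of $R$. It takes $\widehat A$ to $\widehat{A\parallel R}$ by
determinate steps, and likewise for $B$. Restriction of shared names commutes
with $\widehat{\ \cdot\ }$.
\end{proof}

The next lemma is the key to full abstraction. Let $u,v$ be endpoints in an
interface, with types $\out{}U;S$ and $\inp{}U;S'$, or with types
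$\oplus\{l_i:S_i\}_{i\in I}$ and $\&\{l_i:S'_i\}_{i\in I}$. Their continuations
need not be dual. A process $P$ is \emph{ready} if it has top-level prefixes at
both $u$ and $v$. In that case, $P^\bullet$ is the result of letting these
prefixes communicate as though $v$ were $\dual u$. It is typed with $u$ and $v$
at their continuation types.

\begin{lemma}[Fusion]\label{l:fusion}
If $P\approx Q$ and $P$ is ready, then $Q$ has a ready reduct $Q'$, which selects
the same label as $P$ in the case of a choice, such that
$P^\bullet\approx Q'^\bullet$.
\end{lemma}
\begin{proof}
For a value exchange, put
\[
O_u=\inp{\dual u}x.(\out cx\mid h[\dual u]),\qquad
O_v=\out{\dual v}{F_c}.\,h'[\dual v].
\]
For a choice in which $P$ selects $l$, let $O_u$ branch on $\dual u$, continuing
as $h[\dual u]$ on $l$ and dropping everything on other labels, and let
$O_v=\dual v\triangleleft l.\,h'[\dual v]$.

For $w\in\{u,v\}$, say that $N$ is \emph{enabled at $w$} if it has a top-level
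prefix at $w$, which selects $l$ if it is a selection. Let $N/w$ be the result of
the communication at $w$ in $N\parallel O_w$. Two facts hold.
\begin{itemize}
\item[(i)] If $N\approx N'$ and both are enabled at $w$, then $N/w\approx N'/w$,
by Lemma~\ref{l:det}(1).
\item[(ii)] If $N$ is enabled at $w$ and $N\Red N'$, then so is $N'$, and
$N/w\Red N'/w$. This is because $\dual w$ does not occur in $N$.
\end{itemize}

We claim that if $A\approx B$ and $A$ is enabled at $w$, then there are reducts
$A'\approx B'$ of $A$ and $B$, both enabled at $w$, with $A/w\approx A'/w$.
Indeed, Lemma~\ref{l:force} gives $B\Red B'$ with $B'$ enabled at $w$ and
$B'/w\Red Y\approx A/w$. Choose $A\Red A'\approx B'$. By (i) and (ii),
\[
A/w\ \Red\ A'/w\ \approx\ B'/w\ \Red\ Y\ \approx\ A/w .
\]
Lemma~\ref{l:det}(2) gives $A/w\approx B'/w\approx A'/w$, as claimed.

Apply the claim to $P,Q$ at $u$, obtaining $P_1,Q_1$, and then to $P_1,Q_1$ at
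$v$, obtaining $P_2,Q_2$. By (ii), the processes $P_1,P_2,Q_2$ are enabled at both
endpoints. By (i),
\[
P/u/v\ \approx\ P_1/u/v\ \equiv\ P_1/v/u\ \approx\ P_2/v/u\ \approx\ Q_2/v/u\
\equiv\ Q_2/u/v .
\]
For $N$ enabled at both endpoints, $N/u/v$ with $c$ restricted is equivalent to
$(\nu uv)(N^\bullet\mid h[\dual u]\mid h'[\dual v])$. This follows from
Lemma~\ref{l:future} for a value exchange, and is immediate for a choice. Two
applications of Lemma~\ref{l:open}(2) give $P^\bullet\approx Q_2^\bullet$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fa}}\label{a:fa}

We prove that $P\approx Q$ implies $\sem P\approx\sem Q$.

\paragraph{Colored types.}
Color each session type other than $\End$ blue or red, with continuations and
duals keeping the color. Colors count in type equality. Reduction preserves
colored typing, because it only matches equal or dual types. When we write
$\approx$, we forget the colors. Source types, and the processes $P$ and $Q$, are
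entirely blue.

For an arbitrary \HO{} type $X$, we define a colored type $\flat X$. If an
argument list has the form $\sem{\wt C}$, then $\flat$ sends it to the entirely
blue list $\wt C$, which is unique thanks to the padding. In all other cases
$\flat$ acts componentwise and colors session types red. The result is a regular
tree, $\flat$ commutes with duality, and $\flat\sem U=U$. In particular,
$\flat\slice(T)$ is a red type whose first action, including its payload, is that
of $T$.

The \emph{ports} of a session identifier are as follows. A blue $u:S$ has the
ports $u_T:\flat\slice(T)$, for $T\in\St(S)$, and its \emph{current} port is
$u_S$. A red $u$ is its own only port, and this port is current. An identifier of
type $\End$ has no ports. In either color, the current port has the same first
action as the identifier.

\paragraph{Mixed processes.}
Let $\wt u$ and $\wt e$ be tuples of session identifiers, none of type $\End$,
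whose lists of ports have the same types. A \emph{conversion} is a process
\[
\conv(\wt u,\wt e).A\ =\ \inp gk.(\nu\wt e)\big(k\,(\wt u,\dual{\wt e})\mid A\big).
\]
Here $g$ is a reserved shared name that determines, and is determined by, the
colored types of $\wt u$ and $\wt e$. The conversion consumes $\wt u$ and binds
$\wt e$ in $A$. For empty tuples it is just $A$. A \emph{mixed process} is a
process with a colored typing in which reserved names occur only in this way.
Mixed processes are closed under reduction. Their conversions never fire, as
there are no outputs on reserved names.

The \emph{readback} $E(N)$ of a mixed process is the following untyped term. The
subject of a session prefix is replaced with its current port. In abstractions,
applications, and restrictions, each session identifier is replaced with its list
of ports. Finally,
\[
E(\conv(\wt u,\wt e).A)=E(A)\{\mathrm{ports}(\wt u)/\mathrm{ports}(\wt e)\}.
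\]
Readback commutes with substitution. As in Theorem~\ref{t:static}, we obtain:
\begin{itemize}
\item[(E1)] Every barb of $N$ is a barb of $E(N)$, and $N\red N'$ implies
$E(N)\red\doteq E(N')$.
\item[(E2)] If $N$ has no top-level conversion, then the top-level prefixes and
applications of $E(N)$ are exactly the images of those of $N$.
\item[(E3)] If $P$ is a source process, then $E(P)\doteq|\sem P|$.
\end{itemize}

\paragraph{Translating observers back.}
For an arbitrary typed process $R$, we define a mixed process $R^\flat$, typed
under the image of its environment under $\flat$. The definition is homomorphic,
except for abstractions and applications whose argument list has the form
$\sem{\wt C}$.
\begin{itemize}
\item An abstraction with body $A$ becomes
$\lambda\wt z.\,\conv(\wt z',\wt e).A^\flat$. Here $\wt z:\wt C$ is blue, and
$\wt z'$ lists its session components of type other than $\End$. In $A^\flat$, the
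red names $\wt e$ replace the slice parameters, the shared components of $\wt z$
replace the shared parameters, and fresh restricted names replace the padding.
\item An application of $V$ becomes $\conv(\wt u,\wt s).V^\flat\,\wt z$. Here
$\wt u$ lists the slice arguments, and $\wt s$ has one blue name for each session
type other than $\End$ in $\wt C$. The tuple $\wt z:\wt C$ consists of $\wt s$,
the shared arguments, and fresh restricted names of type $\End$.
\end{itemize}
In both cases the two lists of ports have the same types, by the definition of
$\sem{\wt C}$. Induction on the typing of $R$ shows that $R^\flat$ is typed as
stated and that $E(R^\flat)\doteq|R|$.

\paragraph{The relation.}
Let $M_1,M_2$ have interface $\Gamma';\Delta'$. Put $M_1\R M_2$ if there are
mixed processes $N_1\approx N_2$ with a common colored interface $\Gamma;\Delta$,
names $\wt m$, and an injective map $\rho$ from the ports of $\Delta$ to
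endpoints, such that:
\begin{itemize}
\item[(W1)] $|M_i|\doteq(\nu\wt m)(E(N_i)\rho)$ for $i=1,2$;
\item[(W2)] $\Gamma$ consists of $\flat\Gamma'$, the shared names in $\wt m$, and
reserved names;
\item[(W3)] for each port $p$, either $\rho(p)$ is an end of a session in $\wt m$,
or $\rho(p)$ is in $\Delta'$ and $p$ has type $\flat\Delta'(\rho(p))$;
\item[(W4)] ports with dual images have dual types.
\end{itemize}
By (E3), $P\approx Q$ gives $\sem P\R\sem Q$, with $\rho$ the identity and $\wt m$
empty. The relation is symmetric. We check the other conditions of
Definition~\ref{d:bc}, using Lemma~\ref{l:skel} to pass between $M_i$ and the
right-hand side of (W1).

\paragraph{Static contexts.}
Consider $(\nu\wt a)(\,\cdot\parallel R)$, with $\wt m$ and the reserved names
chosen apart from $R$. Let $R'$ be $R^\flat$ with its free endpoints renamed to
fresh endpoints of distinct sessions. Then $N_1\mid R'\approx N_2\mid R'$. Extend
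$\rho$ so that it undoes the renaming, and add to $\wt m$ the names restricted by
the context. Conditions (W1)--(W3) are immediate. Condition (W4) for the newly
connected ports follows from (W3), since $\flat$ commutes with duality.

\paragraph{Removing a top-level conversion.}
Suppose that $N_1$ has a top-level conversion $\conv(\wt u,\wt e).A$, on the name
$g$. Write
\[
N_1\equiv(\nu\wt w)(\nu\wt n)(\conv(\wt u,\wt e).A\mid B),\qquad
N_1'=(\nu\wt n)(A\mid B),
\]
where $\wt w$ lists the bound sessions that have an end in $\wt u$. Apply
Lemma~\ref{l:force} with the observer $\out g{\lambda\wt z.\,h[\wt z]}$. It gives
a reduct $N_2^*$ of $N_2$ with a top-level input on $g$, which must be a
conversion at the same colored types. Decompose $N_2^*$ in the same way, obtaining
$\wt w^*$, $\wt u^*$, and a residual $N_2^{**}$. After the determinate step that
creates the pack, the lemma gives $N_2^{**}\Red N_2'$ with
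\[
(\nu\wt w\,\wt e)\big(N_1'\mid h[\wt u,\dual{\wt e}]\big)\ \approx\
(\nu\wt w^*\wt e)\big(N_2'\mid h[\wt u^*,\dual{\wt e}]\big).
\]
By Lemma~\ref{l:open}, we may assume $\wt w^*=\wt w$ and $\wt u^*=\wt u$, and then
$N_1'\approx N_2'$. The colored interfaces agree, because $g$ determines the types
involved.

Add the ports of $\wt w$ to $\wt m$, and extend $\rho$ to them by the identity.
Send each port of $\wt e$ to the image of the corresponding port of $\wt u$, and
remove the ports of $\wt u$ from the domain. The resulting $\wt m',\rho'$ satisfy
(W2)--(W4), and $\rho'$ is injective. By the readback clause for conversions,
\[
(\nu\wt m)(E(N_1)\rho)\doteq(\nu\wt m')(E(N_1')\rho'),\qquad
(\nu\wt m)(E(N_2^*)\rho)\doteq(\nu\wt m')(E(N_2^{**})\rho').
\]
By (E1), there is a reduct $M_2'$ of $M_2$ such that $N_1',N_2'$ witness
$M_1\R M_2'$.

The process $N_1'$ has one conversion fewer than $N_1$. After finitely many
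repetitions, which replace $M_2$ with a reduct and leave $M_1$ unchanged, we may
therefore assume that $N_1$ has no top-level conversion.

\paragraph{Barbs and reductions.}
By (E2), a barb of $M_1$ is a barb of $N_1$ outside $\wt m$. It is then a weak barb
of $N_2$, and by (E1) of $M_2$.

Let $M_1\red M_1'$. By (E2), the step comes from an application or from two
top-level prefixes of $N_1$. Suppose first that it is an application, a
communication on a shared name, or a communication on a port of a session bound in
$N_1$. In the last case the subjects are the two ends of that session. So in all
three cases the step is the image of a reduction $N_1\red N_1'$. Choose
$N_2\Red N_2'\approx N_1'$ and apply (E1).

Otherwise the subjects are endpoints $u,v$ of $\Delta$ whose current ports have
dual images under $\rho$. By (W4), their first actions are complementary, with the
same colored payload type or the same labels. So $N_1$ is ready, and
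$|M_1'|\doteq(\nu\wt m)(E(N_1^\bullet)\rho)$. Lemma~\ref{l:fusion} gives a ready
reduct $N_2'$ of $N_2$, selecting the same label if there is one, with
$N_1^\bullet\approx N_2'^\bullet$. In $N_2'$ the endpoints $u,v$ have the same
current ports as in $N_1$. Hence $M_2\Red M_2'$ with
$|M_2'|\doteq(\nu\wt m)(E(N_2'^\bullet)\rho)$.

The ports of the new interface form a subset of the old ones, and we restrict
$\rho$ to them. Only the two current ports can have changed type, and their images
are ends of a session in $\wt m$. If such a port survives, its type is the
continuation of its former type. This is clear for a red endpoint. For a blue one,
survival means that the state is recurrent, so its slice type is its own
continuation. Thus (W2)--(W4) still hold, and $M_1'\R M_2'$.

We conclude that $\mathcal R\subseteq{\approx}$, and so $\sem P\approx\sem Q$.
\qed

\section{Appendix to \S\,\ref{s:core}}\label{a:core}

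\begin{proof}[Proof of Theorem~\ref{t:core}]
Typability follows by induction, using the types given in \S\,\ref{s:core}. The
values that $\send$ and $\recv$ transmit on shared names have no free linear
variables. The abstractions sent on $p$ bind all their linear resources, so they
can be placed in parallel. Only finitely many registers are needed.

Now assume that the interface is core. Treat marks as part of the types, and leave
all types of observers unmarked. This is consistent with composition, since a core
type contains no marked type. An observer is then its own translation. Call $M$ a
\emph{translation} of $N$ if it is built from $N$ by the clauses of
\S\,\ref{s:core}, allowing substitution instances of the clause for branching, up
to skeletons and $\doteq$. This notion is preserved by substitution.

A communication on the image of a marked channel involves a $\send$ and a $\recv$.
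For a marked session, these come from opposite ends, since each end has at most one
top-level prefix. So the communication corresponds to a reduction of $N$. It
releases the continuation of the sender and leaves a \emph{reception}, consisting
of $\out cV$ and the body of $\recv$.

A reception takes the lock, runs the thunk, communicates on $r_U$, releases the
lock, and moves $V$ along $c$ and $c'$. For a branching, it then signals on $k_j$
and passes the stored resources to branch $j$. The other branches are
$\doteq\nil$. The result is a translation of the source continuation. These
finitely many steps use only $\ell$, $r_U$, and names private to the reception.
Only the holder of the lock has top-level prefixes on registers, and it can always
proceed to release the lock. Hence all receptions can be completed, and the result
of each is independent of scheduling.

Relate $N$ to $(\nu\wt r\,\ell)(M\mid L)$ when $M$ is a translation of $N$ in which
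some top-level subterms are replaced with unfinished receptions that produce them.
Here at most one reception holds the lock, and $L$ is $\nil$ if one does and
$\ell!$ otherwise. This relation is closed under static contexts. A step on the
right either advances a reception, and is matched by doing nothing, or corresponds
to a step of $N$. A barb on the right is a barb of $N$, since free names are
unmarked. A step or barb of $N$ is matched after completing all receptions. So the
relation and its converse satisfy Definition~\ref{d:bc}, and $P\approx P^\circ$.
\end{proof}

\section{Appendix to \S\,\ref{s:lim}}

Suppose that $[\cdot]$ is an encoding into $\F$ that preserves equivalence.
Between target processes, $\approx$ stands for $\approx_\F$. We identify signals
and their prefixes with their encodings.

\subsection{Proof of Theorem~\ref{t:sep}: Choice}\label{a:choice}

All names displayed below, other than $s$ and the name $a$ in (iv), are signals.
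Let
\[
\mathit{Br}=(\nu a_1a_2)\big(s\triangleright\{l_1:a_1!,\ l_2:a_2!\}\mid
a_1?.b_1!\mid a_2?.b_2!\big),\qquad
\beta=[\mathit{Br}],\qquad\sigma_i=[\dual s\triangleleft l_i].
\]
The name $b_i$ occurs in $\beta$ only in the subterm $b_i!$. A \emph{test} is an
observer in $\F$ that mentions none of the displayed signals. Tests cannot remove a
barb $b_i$.

\smallskip\noindent(i) \emph{Every reduct of $\beta\mid\sigma_i$ has the weak barb
$b_i$, and none has the barb $b_{3-i}$.} This holds because
$(\nu s)(\mathit{Br}\mid\dual s\triangleleft l_i)\approx b_i!$. In particular,
$\beta$ alone has neither weak barb.

\smallskip\noindent(ii) \emph{For a test $O$, no reduct of $\beta\parallel O$ has
both barbs $b_1$ and $b_2$.} This holds because
$(\nu b_1b_2)(\mathit{Br}\mid b_1?.b_2?.o_1!)\approx
(\nu b_1b_2)(\mathit{Br}\mid b_1?.b_2?)$.

\smallskip
Say that $Z$ is \emph{committed to $i$} if, for every test $O$, every reduct of
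$Z\parallel O$ has the weak barb $b_i$. Commitment is preserved by reduction and by
composition with tests. By (ii), no process obtained from $\beta$ by these
operations is committed to both $1$ and $2$.

\smallskip\noindent(iii) \emph{If $\beta\Red\beta'$, and $\beta'\parallel O\red Z$
by a communication with the initial prefix of a test $O$, then $Z$ is committed to
$1$ or to $2$.}

To prove this, define the following contexts, in which
$\wt n=b_1,b_2,c_1,c_2,d,e$:
\begin{align*}
G&=b_1?.(p_1!\mid c_1?.o_2!)\mid b_2?.(p_2!\mid c_2?.o_1!)\mid
   c_1?.o_1!\mid c_2?.o_2!\\
K[\cdot]&=(\nu\wt n)\big([\cdot]\mid G\mid e!\mid e?.c_1!\mid e?.c_2!\big)\\
K'[\cdot]&=(\nu\wt n)\big(d?.[\cdot]\mid G\mid e!\mid e?.(c_1!\mid d!)\mid
   e?.(c_2!\mid d!)\big).
\end{align*}
Both contexts choose internally between $c_1$ and $c_2$, but $K'$ does so before
activating the hole.

We have $K[\mathit{Br}]\approx K'[\mathit{Br}]$. These processes interact with
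observers only by accepting a label on $s$ and by emitting $o_i$ or $p_i$, so a
weak bisimulation for those actions suffices. After the same internal choice, the
two processes differ only by the private step on $d$. The one remaining move is
that $K[\mathit{Br}]$ may accept $l_i$ before choosing. The other side answers by
choosing $c_i$ and then accepting $l_i$. Both results are weakly bisimilar to
$p_i!$ in parallel with an internal choice between $o_1!$ and $o_2!$.

Hence $K[\beta]\approx K'[\beta]$. Match $K[\beta]\Red K[\beta']$ and apply
Lemma~\ref{l:force}. This gives a reduct $Y\approx K[Z]$ of $K'[\beta]\parallel O$,
reached by a run in which $O$ has communicated. In that run the hole has been
activated, so some $c_i$ has been chosen.

Let $Z'$ be a reduct of $Z\parallel O'$, for a test $O'$. Then
$Y\parallel O'\Red Y'\approx K[Z']$ for some $Y'$. The choice in $K[Z']$ is still
open, so $K[Z']\Downarrow o_{3-i}$, and thus $Y'\Downarrow o_{3-i}$. In $Y'$ the
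signal $c_{3-i}$ is never sent, so $o_{3-i}$ can come only from the continuation of
$b_i?$. Therefore $Y'\Downarrow p_i$. It follows that $K[Z']\Downarrow p_i$, which
means that $Z'\Downarrow b_i$. This proves (iii).

\smallskip
Call a top-level prefix of a reduct of $\beta$ \emph{visible} if its subject is in
$[s]$.

\smallskip\noindent(iv) \emph{No reduction of a reduct of $\beta$ consumes a
visible prefix.}

Otherwise $\beta\Red\beta'\red\beta''$, where the last step is a communication on a
free name $a$, which is necessarily shared. Take the test
$O=\inp ax.(\nu c)(\out cx\mid\out a{F_c})$, with $c$ fresh. It can communicate
with the same two prefixes in turn. By Lemma~\ref{l:future}, the result is
equivalent to $\beta''$. By (iii), it has a weak barb $b_1$ or $b_2$. This
contradicts (i).

\smallskip
For a visible prefix $\pi$ of $\beta'$, let $\beta'/\pi$ be the result of its
communication with a dummy.

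\smallskip\noindent(v) \emph{For each $i$, every reduct $\beta'$ of $\beta$ has a
reduct $\beta''$ with a visible prefix $\pi$ such that $\beta''/\pi$ is committed
to $i$.}

By (i), some run of $\beta'\mid\sigma_i$ reaches the barb $b_i$, and this run
contains a communication between the two sides. Let the first one use the prefix
$\pi$ of $\beta''$, and let $H$ be its result. By (iii), $\beta''/\pi$ is committed
to some $j$, so it has a run to the barb $b_j$. As $\F$ has no choice, $H$ differs
from $\beta''/\pi$ only by additional parallel components and, if $\pi$ is an
input, by having another value in place of the dummy value. Applying the dummy
value yields an inert process. So $H$ can imitate the run, leaving those
applications unperformed. Thus $H\Downarrow b_j$, and $j=i$ by (i).

\smallskip
Use (v) twice to get $\beta\Red\beta_1\Red\beta_2$ and prefixes $\pi_1,\pi_2$, with
$\beta_i/\pi_i$ committed to $i$. By (iv), $\pi_1$ is still present in $\beta_2$,
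and $\beta_1/\pi_1\Red\beta_2/\pi_1$. So $\beta_2/\pi_i$ is committed to $i$, for
both $i$. If $\pi_1$ and $\pi_2$ are the same prefix, this process is committed to
both labels. Otherwise, fire both prefixes with dummies. The result does not depend
on the order, so it is committed to both labels. Either case contradicts (ii). \qed

\subsection{Proof of Theorem~\ref{t:sep}: Recursion}\label{a:rec}

Let $S=\mu t.\out{}{(t,t)\multimap\diamond};\End$. The types in $[S]$ are finite
trees. Let $H$ be their maximal height, where $\End$ has height $0$, and let $k$ be
the number of components of height $H$. By a \emph{channel} we mean a shared name
or a session, and its height is that of its current type.

Some component of $[S]$ differs from $\End$, so $H\ge1$ and $k\ge1$. Indeed, take
$V=\lambda\wt z.\drop(\wt z)$. The composition of $\out sV.o!$ with a dummy at
$\dual s$ is equivalent to $o!$, while its composition with $\drop(\dual s)$ is
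equivalent to $\nil$. So $[\out sV.o!]$ must be able to communicate with its
partner.

For shared names $a,b$ and sessions $s,r,r'$ of type $S$, define
\begin{align*}
A&=\out s{\lambda(z,z').\,\inp ax.\,x\,(z,z')}\\
B&=\inp{\dual s}x.(\nu rr')\big(x\,(r,r')\mid\inp by.\,y\,(\dual r,\dual{r'})\big)\\
D&=(\nu rr')\big(\inp ax.\,x\,(r,r')\mid\inp by.\,y\,(\dual r,\dual{r'})\big).
\end{align*}
By Lemma~\ref{l:det}(1), $(\nu s)(A\mid B)\approx D$. Add the observers
$O_a=\out a{\lambda\wt z.h[\wt z]}$ and $O_b=\out b{\lambda\wt z.h'[\wt z]}$ to the
encodings of both sides. Then $[D]\mid O_a\mid O_b$ reduces to
\[
X=(\nu[r][r'])\big(h[\,[r],[r']\,]\mid h'[\,[\dual r],[\dual{r'}]\,]\big).
\]
So $W=(\nu[s])\big(([A]\mid O_a)\mid([B]\mid O_b)\big)$ has a reduct $Y\approx X$.
Since $X$ has no reductions, every reduct of $Y$ is equivalent to $X$. Observers
can detect the inputs at $h$ and $h'$, and these inputs persist. We may therefore
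assume that $Y$ has packs $h[\wt v]$ and $h'[\wt v']$ at top level.

Open the packs and probe positions of height $H$, as in Lemma~\ref{l:open}(1). For
a shared name, use both input and output probes. In $X$, no probe fires alone, and
complementary probes at two distinct positions fire exactly when these are
corresponding positions of the two packs. The same holds in $Y$. So corresponding
positions of $\wt v$ and $\wt v'$ hold the same channel, and distinct positions of
$\wt v$ hold distinct channels. Hence \emph{$2k$ distinct channels of height $H$
occur in both packs.}

We show that this is impossible. Label all code in $[A]\mid O_a$ \emph{left} and
all code in $[B]\mid O_b$ \emph{right}. Code keeps its label under reduction, and a
substituted name takes the label of the position that it fills. Only closed values
are substituted, so the occurrences of a bound variable always have the label of
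its binder. Every reduct of $W$ satisfies two invariants:
\begin{enumerate}
\item a channel that occurs with both labels belongs to $[s]$ or has height less
than $H$;
\item an abstraction that occurs directly inside code with the other label has a
type of height less than $H$.
\end{enumerate}
Both hold initially, and heights never increase. A communication does not change
the labels with which a name occurs. It can place an abstraction in code with the
other label only if the abstraction was already so placed, or if the sender and the
receiver have different labels. In the latter case the channel has height at most
$H$ by (1), so its payload has smaller height. An application gives its arguments a
new label only if the abstraction has the other label. In that case the arguments
have height less than $H$ by (2). Thus the invariants are preserved.

The pack on $h$ is left code and the pack on $h'$ is right code. By (1), all $2k$
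channels belong to $[s]$. But $[s]$ has only $k$ channels of height $H$, a
contradiction. \qed

\end{document}
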